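# The exact cost of removing ω-regular lookaheads and of complementing Büchi automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn, Perez, Schewe, Somenzi, Trivedi and Wojtczak solve ω-regular decision processes by translating universal co-Büchi automata into good-for-MDP Büchi automata, and they show that the control problem is EXPTIME-complete. We give a smaller translation and prove that its number of states is exactly optimal for every input size, even among Büchi automata that are not good for MDPs. We do the same for automata that monitor all the promises of a process. The method also determines the classical state complexity of Büchi complementation up to a factor $1+O(1/n)$, closing the quadratic gap between the bounds of Yan and Schewe. Finally, we show that the control problem can be solved in time $n^{(1+o(1))n}$ times a polynomial, and that this exponent is optimal under the Strong Exponential Time Hypothesis.

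## 1. Setting and results

### Definitions

An *automaton* has a finite state set $Q$, an initial state $q_0$, and for each letter a set of edges on $Q$, each *plain* or *marked*. We write $\delta(S,u)$ for the set of states reachable from $S$ on the word $u$. An infinite path is *bad* if it has infinitely many marked edges.

Read as a *universal co-Büchi automaton* (UCA), the automaton accepts the words with no bad path from $q_0$. Read as a *nondeterministic Büchi automaton* (NBA), it accepts the complement, and we then call the marked edges *accepting*. So translating UCAs into NBAs is the same problem as complementing NBAs. Acceptance is on transitions, as in [1], except in Theorem 3. In all lower bounds the target NBA may have several initial states.

Let $\mathcal M$ be a Markov decision process (MDP) whose state–action pairs carry letters. In its product $\mathcal M\times\mathcal C$ with an NBA $\mathcal C$, the controller chooses an action and a transition of $\mathcal C$ on the corresponding letter. The NBA is *good for MDPs* (GFM) [2] if, for every finite $\mathcal M$, the supremum probability of an accepting run in the product equals the supremum probability that $\mathcal M$ generates a word of $L(\mathcal C)$.

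An NBA is *strongly limit-deterministic* if its states split into two parts as follows. The second part is closed, deterministic, and contains all accepting transitions. Each state of the first part has at most one successor in the first part per letter.

A *schema* $\mathcal A$ is a UCA without an initial state. A *lookahead decision process* [1] is a finite MDP in which each state carries a letter of $\Sigma$, and each action carries a reward and a *promise* $q\in Q$. The promise is kept if the sequence of labels from the next state onwards has no bad path from $q$. A strategy is *valid* if it keeps all promises almost surely. The *value* is the supremum of the expected discounted reward over valid strategies.

The *collection automaton* $\mathcal A^+$ is the UCA over $\Sigma\times Q$ with states $Q\cup\{\top\}$ and initial state $\top$. On $(a,q)$ it has the $a$-edges of $\mathcal A$, a plain loop at $\top$, and a marked edge $\top\to q$. It accepts exactly the sequences in which all promises are kept.

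### Best previous results

Hahn et al. [1] prove that a variant of Schewe's complementation construction turns any UCA into an equivalent strongly limit-deterministic GFM automaton. Applying this to the collection automaton, they show that near-optimal control is polynomial in the size of the MDP and EXPTIME-complete in the size of the schema.

The construction rests on the rankings of Kupferman and Vardi [4] and the tight rankings of Friedgut, Kupferman and Vardi [5]. Let $t(n)$, roughly $(0.76n)^n$, be the number of tight rankings of $n$ states. To my knowledge, the best bounds for Büchi complementation are those recorded in [7]:

$$\Omega(t(n-1))\ \text{(Yan [6])}\qquad\text{and}\qquad O(t(n+1))\ \text{(Schewe [7])}.$$

They differ by a factor of order $n^2$. Matching bounds are known for two related translations: alternation removal [8] and determinisation into Rabin automata [9].

### New results

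Put

$$B=e^{2x}-e^x,\qquad T=\frac{B}{1-B},\qquad U=\frac{e^x}{2-e^x},$$

and define

$$N(n)=n!\,[x^n]\,(B+U+T^2),\qquad P(n)=n!\,[x^n]\,\bigl(U+e^x(T+T^2)\bigr).$$

Thus $N(1),N(2),\ldots=3,11,63,563,6783,\ldots$. Let $\varphi=(1+\sqrt5)/2$, $\rho=\ln\varphi$ and $\gamma=\varphi+2$. Write $\approx$ for equality up to a factor $1+O(1/n)$. We will see that

$$t(n)\approx\frac{n!}{\gamma\rho^{n+1}},\qquad N(n)\approx\frac{t(n+1)}{\gamma},\qquad P(n)\approx\varphi N(n).\tag{1}$$

**Theorem 1 (exact translation cost).** Let $n\ge1$. Every $n$-state UCA has an equivalent strongly limit-deterministic GFM automaton with $N(n)$ states. There is an $n$-state UCA over at most six letters for which every equivalent NBA has at least $N(n)$ states.

**Theorem 2 (exact cost of removing lookaheads).** Let $n\ge2$. For every $n$-state schema $\mathcal A$, the language $L(\mathcal A^+)$ has a GFM automaton with $P(n)$ states. For some $n$-state schema, every NBA for this language has at least $P(n)$ states.

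**Theorem 3 (classical Büchi complementation).** Let $BC(n)$ be the worst-case number of states needed to complement an $n$-state NBA, with state-based acceptance in both automata. Then

$$BC(n)\approx\frac{t(n+1)}{\gamma^2}\approx\frac{(n+1)!}{(\varphi+2)^3\,(\ln\varphi)^{n+2}}.$$

**Theorem 4 (time complexity of control).** Consider lookahead decision processes with an $n$-state schema, rational data and total input length $\ell$. Let $\kappa=1/(e\rho)=0.764\ldots$.

(a) A randomised algorithm decides whether a valid strategy exists and, if so, computes the exact value and a valid $\varepsilon$-optimal strategy. Its expected time is $(\kappa n)^n\,\mathrm{poly}(\ell,\log(1/\varepsilon))$.

(b) Suppose that, for some $0<\eta<1$, a valid $\frac12$-optimal strategy can be found in time $n^{(1-\eta)n}\,\mathrm{poly}(\ell)$, even just for deterministic processes. Then satisfiability of Boolean formulas $\Phi$ in $\nu$ variables can be decided in time $2^{(1-\eta+o(1))\nu}\,\mathrm{poly}(|\Phi|)$. In particular, the Strong Exponential Time Hypothesis fails (its randomised form, if the algorithm is randomised).

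Our construction refines those of [1, 7] and saves a constant factor. The main new ingredient is the lower bound in Section 4, which shows that no further state can be saved.

## 2. Rankings and their number

A *ranking* of height $m\ge0$ is a map $f:S\to\{0,\ldots,2m-1\}$, with $S=\operatorname{dom}f\subseteq Q$, that takes every odd value in this range. These are the tight rankings of [5]. The only ranking of height $0$ is the empty one. States outside $S$ are *unranked*. A *level* is a nonempty fibre of $f$. The *weight* of $f$ is

$$\operatorname{wt}(f)=\max\Bigl(1,\ \sum_{E\text{ an even level}}(2^{|E|}-1)\Bigr).$$

We count with exponential generating functions. A ranking consists of a set of unranked states and a sequence of blocks. Each block is a possibly empty even fibre and a nonempty odd fibre, so blocks are counted by $e^x(e^x-1)=B$. Hence:

- rankings with domain $Q$ number $t(n)=n![x^n]T$;
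- all rankings are counted by $e^x/(1-B)$;
- rankings without an even level are counted by $U$.

For the remaining rankings, the weight counts the choices of a nonempty subset of one even fibre. With $y$ marking the states of even rank and $x$ the others, their total weight has generating function

$$W(x,y)=\frac{e^x(e^x-1)(e^{2y}-e^y)}{\bigl(1-e^y(e^x-1)\bigr)^2}.\tag{2}$$

Since $W(x,x)=T^2$,

$$N(n)=2^n-1+\sum_f\operatorname{wt}(f).\tag{3}$$

The function $1-B$ vanishes exactly when $e^x\in\{\varphi,-1/\varphi\}$. Its only zero with $|x|\le\frac12$ is $\rho$, and $B'(\rho)=2\varphi^2-\varphi=\gamma$. So $T$ has a simple pole at $\rho$ with leading term $\gamma^{-1}(\rho-x)^{-1}$, while $U$ is analytic on this disc. If the only singularity of a function on the disc is a pole with leading term $C(\rho-x)^{-k}$, its $n$-th coefficient is $\approx Cn^{k-1}\rho^{-n-k}/(k-1)!$. This gives (1).

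## 3. The construction

Fix a UCA $\mathcal A$. For a partial map $f:Q\to\mathbb N$ and a letter $a$, define $f\cdot a$ on $\delta(\operatorname{dom}f,a)$ as follows. Its value at $q$ is the minimum, over the $a$-edges $p\to q$ with $p\in\operatorname{dom}f$, of

$$f(p)\ \text{ if the edge is plain},\qquad 2\lfloor f(p)/2\rfloor\ \text{ if it is marked}.$$

We build an NBA $\mathcal C$ in two parts.

**The deterministic part.** Its states are the pairs $(f,O)$, where $f$ is a ranking and $O$ is a nonempty subset of an even level of $f$. If $f$ has no even level, we take $O=\emptyset$ instead. So $f$ contributes $\operatorname{wt}(f)$ states. Let $\iota(f)$ be the state in which $O$ is the whole lowest even level, or is empty if there is none.

The transition from $(f,O)$ on $a$ exists exactly when $f'=f\cdot a$ is a ranking of the same height as $f$. If $O\ne\emptyset$, let $i$ be the rank of its elements. Apply the first rule that fits.

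1. If $O\neq\emptyset$ and $O'=\delta(O,a)\cap f'^{-1}(i)$ is nonempty, go to $(f',O')$.
2. If $O\neq\emptyset$ and $f'$ has an even level of rank greater than $i$, go to $(f',E)$, where $E$ is the lowest such level.
3. Otherwise take an accepting transition to $\iota(f')$.

Unlike [1, 7], this spends no states on empty fibres.

**The subset part.** Its states are the nonempty sets $S\subseteq Q$, and the initial state is $\{q_0\}$. We identify the empty set with the state of the empty ranking. On $a$, the state $S$ can move to $\delta(S,a)$. It can also *jump* to the $a$-successor of $\iota(f)$, for any ranking $f$ with domain $S$. None of these transitions is accepting.

By (3), $\mathcal C$ has $N(n)$ states. It is strongly limit-deterministic and has at most $2N(n)$ transitions per letter.

For a ranking $f$ and a word $w=w_0w_1\cdots$, put $f_0=f$ and $f_{t+1}=f_t\cdot w_t$. Let $K_f$ be the set of words $w$ such that:

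- every $f_t$ is a ranking of the same height as $f$, and
- no infinite path on $w$ from $\operatorname{dom}f$ has eventually constant even rank, where the rank at time $t$ is given by $f_t$.

**Lemma 5.** The state $(f,O)$ accepts exactly $K_f$, whatever $O$ is. A word in $K_f$ has no bad path from $\operatorname{dom}f$.

*Proof.* The first condition says that the run exists. Assume that it holds.

Suppose the run uses rule 3 only finitely often. Rule 2 increases $i$, so eventually only rule 1 is used. König's lemma then gives an infinite path through the sets $O$. It has constant even rank and extends back to $\operatorname{dom}f$.

Conversely, suppose a path has constant even rank $j$ from some time on, and rule 3 is used after that time. Then $O$ becomes a whole level of rank at most $j$. While $i<j$, rule 3 cannot apply, and rule 2 selects a whole level of rank at most $j$. Once $i=j$, the set $O$ contains the current state of the path, and rule 1 applies forever. So the run is not accepting.

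Finally, ranks never increase along a path. On a word of $K_f$, every infinite path therefore ends in a constant odd rank. A marked edge cannot preserve an odd rank, so the path is not bad. ∎

In particular, $w\in K_f$ implies $w_{\ge t}\in K_{f_t}$. From now on write $S_t=\delta(\{q_0\},w_0\cdots w_{t-1})$.

**Lemma 6.** If $w\in L(\mathcal A)$, there are a time $t$ and a ranking $f$ with domain $S_t$ such that $w_{\ge t}\in K_f$. For a collection automaton, $f$ can be chosen with $\top$ alone in its highest level.

*Proof.* If some $S_t$ is empty, take the empty ranking. Otherwise consider the graph with vertices $(q,t)$, $q\in S_t$, and the edges given by $w$. Call its infinite paths *rays*. Rays exist by König's lemma, and none is bad.

Choose pairwise vertex-disjoint rays $\pi_1,\ldots,\pi_k$ with $k$ as large as possible; clearly $k\le|Q|$. Every ray meets their union infinitely often, since otherwise one of its tails could be added.

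Write $i\succeq j$ if there are paths from $\pi_i$ to $\pi_j$ that start arbitrarily late. This is a preorder. If $i\succeq j\succeq i$, then paths from $\pi_i$ to $\pi_j$ containing a marked edge cannot start arbitrarily late: going back and forth would give a bad ray.

Number the equivalence classes $1,\ldots,m$ so that $i\succeq j$ implies $\operatorname{cl}(i)\ge\operatorname{cl}(j)$. Cut off initial segments so that all the $\pi_i$ start at the same sufficiently late time $t_0$. Then:

$(*)$ A path from $\pi_i$ to $\pi_j$ forces $\operatorname{cl}(i)\ge\operatorname{cl}(j)$, with strict inequality if the path contains a marked edge.

Give a finite path from the first vertex of $\pi_i$ the value $2\operatorname{cl}(i)-1$ if it has no marked edge, and $2\operatorname{cl}(i)-2$ otherwise. Let $f_t(q)$ be the least value of such a path ending at $(q,t)$. By $(*)$, every vertex of $\pi_j$ receives the value $2\operatorname{cl}(j)-1$.

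From time $t_0$ on, the vertices that receive no value are closed under predecessors. If there were infinitely many, König's lemma would give a ray avoiding all the $\pi_i$. So for all large $t$, the map $f_t$ has domain $S_t$ and is a ranking of height $m$. Splitting off the last edge of a path shows that $f_{t+1}=f_t\cdot w_t$. Every ray meets the $\pi_i$ infinitely often, so it has odd rank infinitely often. Thus $w_{\ge t}\in K_{f_t}$ for large $t$.

In a collection automaton, the only edge into $\top$ is its loop. The ray that stays at $\top$ meets some $\pi_i$ infinitely often, so this $\pi_i$ stays at $\top$. No other $\pi_j$ has a path to it. Hence $\{i\}$ is a class, and we can give it the number $m$. Every edge from $\top$ to another state is marked, so all other states have rank at most $2m-2$. ∎

Lemmas 5 and 6 give $L(\mathcal C)=L(\mathcal A)$.

**Lemma 7.** $\mathcal C$ is GFM.

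*Proof.* Accepting runs of the product generate words of $L(\mathcal A)$, which gives one inequality. For the other, fix a strategy $\sigma$ in the MDP and $0<\varepsilon<1$. Let $w$ be the generated word, and let $H_t$ be the history just before the action that produces $w_t$. Let $X_{t,f}$ be the event that $\operatorname{dom}f=S_t$ and $w_{\ge t}\in K_f$. Let $\tau$ be the first time $t$ such that

$$\Pr(X_{t,f}\mid H_t)\ge1-\varepsilon\quad\text{for some }f.$$

By Lévy's zero–one law, almost every outcome in $X_{t,f}$ has a time $t'\ge t$ with $\Pr(X_{t,f}\mid H_{t'})\ge1-\varepsilon$. The history $H_{t'}$ determines $f'=f\cdot w_t\cdots w_{t'-1}$. Given this history, $X_{t,f}$ implies $X_{t',f'}$, so $\tau\le t'$. By Lemma 6, the countably many events $X_{t,f}$ cover the event $w\in L(\mathcal A)$. Hence $\Pr(\tau<\infty)\ge\Pr(w\in L(\mathcal A))$.

In the product, play $\sigma$, follow the subsets until time $\tau$, and then jump using a ranking that witnesses $\tau$. (If $S_\tau=\emptyset$, no jump is needed.) By Lemma 5, the run is accepting with probability at least $(1-\varepsilon)\Pr(w\in L(\mathcal A))$. ∎

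This proves the upper bound of Theorem 1. The proofs apply unchanged with any set of initial states in place of $\{q_0\}$.

## 4. The lower bound

As in Yan's method [6], we use words that encode rankings. We add two things. Marked loops at the states of even rank let us separate rankings of different heights. A family of further tests forces each ranking to occupy $\operatorname{wt}(f)$ states.

The *matrix* $[u]$ of a finite word has an edge $p\to q$ if there is a path from $p$ to $q$ on $u$. The edge is marked if some such path contains a marked edge. Matrices compose in the evident way. Composition is monotone for the entrywise order

$$\text{absent}<\text{plain}<\text{marked}.$$

The existence of a bad path on a concatenation of nonempty words depends only on their matrices.

### 4.1 Test matrices

Let $f$ be a ranking with domain $S$. The *base matrix* $b_f$ has:

- a marked edge $p\to q$ whenever $p,q\in S$ and $f(p)>f(q)$;
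- a plain edge $p\to q$ whenever $p,q\in S$ and $f(p)=f(q)$ is odd;
- a marked loop at every unranked state.

Between two distinct ranks, endpoints included, there is an odd level. Hence $b_f^2\ge b_f$, and every nonempty product of matrices that are $\ge b_f$ is again $\ge b_f$.

Let $d_f$ be $b_f$ with a marked loop added at every state of even rank. It has a loop at every state, so $d_f^j\ge d_f$ for all $j\ge1$.

For each even level $E$, list its nonempty subsets as $O_1=E,O_2,\ldots,O_k$ in order of nonincreasing size, and put $O_{k+1}=\emptyset$. For $1\le j\le k$, obtain $a_{E,j}$ from $d_f$ by replacing the edges inside $E$ with the marked edges

$$(O_j\times O_{j+1})\ \cup\ \bigl((E\setminus O_j)\times E\bigr).\tag{4}$$

Let $\Gamma_f$ be the list of all the $a_{E,j}$, level by level and in increasing order of $j$. If $f$ has no even level, let $\Gamma_f$ consist of $d_f$ alone. Its length is $\operatorname{wt}(f)$.

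The *tests* of $f$ are $d_f$ and the members of $\Gamma_f$. Each test is $\ge b_f$ and maps $S$ onto $S$.

**Lemma 8.** Consider an infinite sequence of tests of $f$.

(a) If it repeats the list $\Gamma_f$ forever, with copies of $d_f$ inserted, then it has no bad path from $S$.

(b) If it omits some $a_{E,j}$, then it has a bad path from $S$.

*Proof.* (a) Ranks do not increase along a path, and edges inside odd levels are plain. So a bad path eventually stays in one even level $E$. Inside $E$, all tests other than the $a_{E,j}$ have just the loops. The tests $a_{E,1},\ldots,a_{E,k}$ take $E$ successively to $O_2,\ldots,O_k,\emptyset$. Thus no path stays in $E$ during a whole pass through $\Gamma_f$.

(b) Follow the set of states reachable from $E$ by paths inside $E$. We claim that it is always one of $O_1,\ldots,O_j$. Suppose it is $O_i$ with $i\le j$, and the next test is $a_{E,l}$, so that $l\ne j$.

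- If $O_i\not\subseteq O_l$, the next set is $E=O_1$.
- If $O_i\subseteq O_l$, then $l\le i$ by the ordering. So $l<j$, and the next set is $O_{l+1}$.

Other tests leave the set unchanged, which proves the claim. König's lemma now gives an infinite path inside $E$, and all its edges are marked. ∎

### 4.2 States that belong to a ranking

Let $\mathcal B$ be any NBA for the language of a UCA $\mathcal A$. A state $r$ of $\mathcal B$ is *reached with $S$* if some word $u$ leads from an initial state of $\mathcal B$ to $r$ and satisfies $\delta(\{q_0\},u)=S$ in $\mathcal A$. Correctness of $\mathcal B$ gives:

$(\dagger)$ If $r$ is reached with $S$, then no word accepted from $r$ has a bad path from $S$.

Call $r$ an *$f$-state* if:

1. it is reached with $\operatorname{dom}f$;
2. it has a loop on a nonempty word $u_f$ with $[u_f]\ge d_f$;
3. it has a loop through an accepting transition, on a word $v_f$ with $[v_f]\ge b_f$.

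**Lemma 9.** If $r$ is both an $f$-state and a $g$-state, then $f=g$.

*Proof.* The word $v_f^\omega$ is accepted from $r$ and has a bad path from every state outside $\operatorname{dom}f$. By $(\dagger)$, $\operatorname{dom}g\subseteq\operatorname{dom}f$. By symmetry the two domains are the same set $S$.

The word $(v_fu_g)^\omega$ is also accepted from $r$. So $b_fd_g$ has no marked loop in $S$, and likewise neither has $b_gd_f$.

If $f(p)$ were odd and $g(p)$ even, then $b_f$ would have a loop at $p$ and $d_g$ a marked one, which is impossible. By symmetry, $f$ and $g$ have the same parity everywhere.

Now suppose that $f(p)>f(q)$ and at least one of these ranks is odd. If $g(p)\le g(q)$, then either the inequality is strict or both ranks are equal and odd. In both cases $d_g$ has an edge $q\to p$. Together with the marked edge $p\to q$ of $b_f$, this gives a marked loop. Hence $g(p)>g(q)$. The converse holds by symmetry.

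So $f$ and $g$ have the same odd levels, and each state lies strictly above the same ones. The rank of a state is its parity plus twice the number of odd levels strictly below it. Therefore $f=g$. ∎

Call $f$ *realisable* in $\mathcal A$ if $\operatorname{dom}f=\delta(\{q_0\},u)$ for some word $u$, and each test of $f$ is the matrix of a nonempty word.

**Lemma 10.** If $f$ is realisable, then $\mathcal B$ has at least $\operatorname{wt}(f)$ distinct $f$-states.

*Proof.* Identify each test with a fixed word that realises it. Write $d=d_f$ and $\Gamma_f=(a_1,\ldots,a_h)$, and let $J$ be the number of states of $\mathcal B$. By Lemma 8(a), $\mathcal B$ has an accepting run on

$$u\,(d^Ja_1\,d^Ja_2\cdots d^Ja_h)^\omega.$$

In each block $d^J$, some state occurs at two of the $J+1$ boundaries of the copies of $d$. Choose one such occurrence in each block and call it an *anchor*. Every anchor state satisfies conditions 1 and 2.

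Between consecutive anchors the run reads a word $d^ia_ld^j$ with $i,j\le J$. Form a finite directed multigraph on the anchor states, with these segments as edges. Each edge records its word, its index $l$, and whether the segment contains an accepting transition.

The run traverses some accepting edge infinitely often, so that edge lies on a simple cycle. Every vertex of this cycle satisfies condition 3, because the word read around the cycle is a product of tests.

Let $v$ be the word read around the cycle from one of its vertices. By $(\dagger)$, the word $v^\omega$ has no bad path from $\operatorname{dom}f$. By Lemma 8(b), all $h$ indices occur on the cycle (this is trivial if $h=1$). Each edge has one index, so the cycle has at least $h$ vertices. ∎

Lemmas 9 and 10 give the following.

**Proposition 11.** Every NBA for $L(\mathcal A)$ has at least $\sum\operatorname{wt}(f)$ states, where the sum is over the rankings realisable in $\mathcal A$.

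### 4.3 Realising all tests with six letters

Call a matrix *elementary* if it is a plain permutation matrix or differs from the plain identity in exactly one entry. The second kind adds a plain edge, adds a marked edge, deletes a loop, or marks a loop.

**Lemma 12.** Every test is a product of elementary matrices.

*Proof.* Let $D$ be the plain identity together with the off-diagonal edges of $b_f$. Then $D^2=D$. Consider the product of the elementary matrices that add these edges one at a time. It is at least each factor and at most $D$, so it equals $D$.

Let $\mu$ be the identity with the loops at unranked and even-ranked states marked. Let $R$ consist of the edges (4), made plain, and plain loops outside $E$. Then

$$d_f=D\mu D,\qquad a_{E,j}=DR\mu D.$$

Indeed, a strict drop in rank can be routed through an odd level, and inside an even level $D$ is the identity. Clearly $\mu$ is a product of elementary matrices.

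It remains to factor $R$. Put $X=O_j$ and $Y=O_{j+1}$, so that $Y\neq E$. Choose $p\in X$, and choose $p'\in E\setminus X$ if this set is nonempty. Apply the following operations in order, omitting those that involve an absent representative.

1. Add an edge from each other state of $X$ to $p$, and from each other state of $E\setminus X$ to $p'$. Then delete the loops at the states of $E$ other than $p,p'$.
2. If $Y=\emptyset$, delete the loop at $p$ as well. Otherwise permute $E$ so that $p$ moves into $Y$ and $p'$ moves outside $Y$.
3. Add edges from the new position of $p$ to the rest of $Y$. Then add edges from the new position of $p'$ to the rest of $E$.

The product sends each state of $X$ exactly to $Y$, and each state of $E\setminus X$ exactly to $E$. ∎

**Proof of the lower bound in Theorem 1.** Take as letters two generators of the symmetric group on $Q$ and one elementary matrix of each of the four other kinds. (For $n=1$ fewer letters are needed.) By conjugation, every elementary matrix is the matrix of a nonempty word. Every subset of $Q$ is reachable, by adding edges and deleting loops. So all rankings are realisable.

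By (3) and Lemmas 9 and 10, it remains to find $2^n-1$ states of $\mathcal B$ that are not $f$-states for any $f$.

Let $S\ne\emptyset$, and let $u$ lead from $q_0$ to exactly $S$. Let $g$ be the ranking with constant value $1$ on $S$. Let $c_S$ be $d_g$ with all its edges marked; this is also the matrix of a word. Take an accepting run on $u\,c_S^J\,d_g^\omega$. Some state $r_S$ repeats at the boundaries of the copies of $c_S$. This state:

- is reached with $S$;
- has a loop on $c_S^j$ for some $j\ge1$;
- accepts a word that has a bad path from every state outside $S$.

By $(\dagger)$, $r_S=r_{S'}$ implies $S'\subseteq S$ and $S\subseteq S'$. So the states $r_S$ are distinct.

If $r_S$ were an $f$-state, the same argument would give $\operatorname{dom}f=S$. Then $f$ has a state of odd rank, and $(v_fc_S^j)^\omega$ has a bad path from it. But this word is accepted from $r_S$, contradicting $(\dagger)$. ∎

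## 5. Proof of Theorem 2

A *$\top$-ranking* is a ranking on a subset of $Q\cup\{\top\}$ whose highest level is $\{\top\}$. On $Q$ it consists of a set of unranked states, a sequence of blocks, and one further even fibre. Its weight is counted as follows:

- rankings without an even level contribute $U$;
- choices of a nonempty subset of the further fibre contribute $e^xT$;
- choices of a nonempty subset of another even fibre contribute $e^xT^2$.

So the $\top$-rankings have total weight $P(n)$.

**Upper bound.** Take the deterministic part of the construction for $\mathcal A^+$, restricted to $\top$-rankings. This set of states is closed under transitions. Each domain $S\ni\top$ has exactly one $\top$-ranking of height one, and transitions from such rankings always exist. These states can therefore replace the subset part.

Start in the state with domain $\{\top\}$. From each state of height one with domain $S$, allow the jumps given by the $\top$-rankings with domain $S$ and height at least two.

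A run jumps at most once, so Lemma 5 gives soundness. Lemma 6 and the proof of Lemma 7, with $f$ ranging over $\top$-rankings, give completeness and the GFM property. The only change arises when the selected ranking $f$ has height one. The run is then already in a state $(f,O)$, and by Lemma 5 it accepts $K_f$ if it never jumps.

**Lower bound.** Let the letters of the schema be all matrices on $Q$. Let $f$ be a $\top$-ranking with domain $\{\top,q_1,\ldots,q_k\}$, where $k\ge1$. Each test $M$ of $f$ is the matrix of the word

$$(M|_Q,q_1)(\mathrm{id},q_2)\cdots(\mathrm{id},q_k),$$

and this word leads from $\top$ to $\operatorname{dom}f$. So $f$ is realisable. Lemmas 9 and 10 give $P(n)-1$ states, each reached with a set that meets $Q$.

For the last state, choose $p\ne q$ in $Q$. Let $a$ have the edges $Q\times\{p\}$, and let $a'$ have only a marked loop at $p$. The word $(a,q)(a',q)^\omega$ has a bad path from every state of $Q$, but none from $\top$. Some initial state accepts it. By $(\dagger)$, that state is not among those already counted. ∎

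## 6. Proof of Theorem 3

An automaton with a set $F$ of accepting states corresponds to marking exactly the edges that enter $F$.

Fix $s\in Q$, and let $Z(n)$ be the total weight of the rankings in which $s$ has even rank. By (2),

$$Z(n)=(n-1)!\,[x^{n-1}]\,(\partial_yW)(x,x).$$

Here $(\partial_yW)(x,x)$ is $2T^3$ plus an entire function divided by $(1-B)^2$. Thus

$$Z(n)\approx\frac{(n+1)!}{\gamma^3\rho^{n+2}}.$$

We show that $BC(n)\approx Z(n)$.

**Upper bound.** The case $F=\emptyset$ is trivial, so let $s\in F$. Every ranking of the form $f\cdot a$ gives $s$ an even rank or leaves it unranked. Only such rankings are reachable in $\mathcal C$. Those that leave $s$ unranked have total weight at most $N(n-1)=O(t(n))$.

All accepting transitions enter states $\iota(f)$. We obtain state-based acceptance by redirecting them to an accepting copy of each $\iota(f)$. There are $O(t(n))$ rankings, so

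$$BC(n)\le Z(n)+2^n+O(t(n))\approx Z(n).$$

**Lower bound.** Take $F=\{s\}$, with all relations on $Q$ as letters. Every subset of $Q$ is reachable. We claim that a ranking $f$ is realisable if $f(s)$ is even and some odd level contains two states $p_1\ne p_2$.

Put $Q^-=Q\setminus\{s\}$. Every elementary matrix on $Q^-$, with no edges at $s$, is the matrix of a word. Those without a marked edge are letters, and a marked edge $p\to q$ is routed as $p\to s\to q$ using two letters. By Lemma 12, every test on $Q^-$ is the matrix of a word.

Define $h:Q\to Q^-$ by $h(p_2)=p_1$, $h(s)=p_2$, and $h(q)=q$ otherwise. Then $f=f^-\circ h$ for a ranking $f^-$ on $Q^-$. The map $h$ identifies only two states, and they lie in the same odd level. Transport the lists of subsets along $h$. Each test $M$ of $f$ then satisfies

$$M(p,q)=M^-(h(p),h(q))$$

for the corresponding test $M^-$ of $f^-$.

Now read the graph of $h$, then a word for $M^-$, then the converse of the graph of $h$. The only extra marks are on edges into $s$. These are already marked in $M$, because $f(s)$ is even. So this word has matrix $M$, which proves the claim.

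The rankings counted by $Z(n)$ that the claim misses have only singleton odd levels. Their total weight is at most

$$n!\,[x^n]\,\frac{xe^xB}{(1-xe^x)^2}=O(n!\,2^n),$$

because this function is analytic for $|x|\le\frac12$. As $\rho<\frac12$, this is an exponentially small fraction of $Z(n)$. Proposition 11 applies in particular to state-based NBAs, and completes the proof. ∎

## 7. Proof of Theorem 4

### The algorithm

We use three known facts about finite MDPs.

- The optimal probability of a Büchi objective is attained. Given the almost-sure winning set, a positional almost-surely winning strategy is found by backward search from the accepting transitions, using moves that stay in that set.
- In an MDP with $m$ edges, this winning set can be computed in expected time $m\,(\log m)^{O(1)}$. This is the one-pair case of the Streett algorithm of Chatterjee, Dvořák, Henzinger and Svozil [10].
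- Exact discounted values and optimal positional strategies can be computed in polynomial time by linear programming [11].

Optimising inside an almost-sure winning region is a known idea [3, 12]. Here the region can be described by subsets alone, so the numerical step avoids the rankings.

Label each state–action pair of the process $\mathcal M$ by the letter of the state and the promise of the action. Let $\mathcal C$ be the automaton of Section 3 for $\mathcal A^+$. Let $\mathcal N$ be the MDP on pairs $(z,S)$, where $z$ is a state of $\mathcal M$ and $S\ni\top$ is updated by the subset construction. It has $2^n$ times as many states as $\mathcal M$.

Call $(z,S)$ *viable* if some strategy from $z$ almost surely generates a word with no bad path from $S$. By Lemma 7 with initial set $S$, and the first fact, this holds exactly when $(z,S)$ is almost-surely winning in $\mathcal M\times\mathcal C$. The product has $N(n+1)\,\mathrm{poly}(\ell)$ edges. By (1) and Stirling's formula, we can therefore compute all viable pairs, with witnessing strategies, in expected time $(\kappa n)^n\,\mathrm{poly}(\ell)$. A valid strategy exists exactly when the initial pair $(z_0,\{\top\})$ is viable.

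Let $\mathcal N_0$ be the restriction of $\mathcal N$ to viable pairs and to actions all of whose successors are viable. A witnessing strategy remains a witness after any history of positive probability. So every viable pair has such an action, and every valid strategy stays in $\mathcal N_0$. The value of $\mathcal M$ is therefore at most the unconstrained discounted value of $\mathcal N_0$.

Conversely, follow an optimal strategy of $\mathcal N_0$ for $k$ steps, and then switch to the witness for the current pair. This strategy is valid, because a bad path from $\top$ would have a bad tail from the current subset. It loses at most $2R_{\max}\lambda^k/(1-\lambda)$, where $\lambda$ is the discount factor and $R_{\max}$ bounds the absolute rewards.

So the two values are equal. The loss is at most $\varepsilon$ for some $k$ with $\mathrm{poly}(\ell,\log(1/\varepsilon))$ bits, and we output $k$ and the two strategy tables. Solving $\mathcal N_0$ takes time $2^{O(n)}\mathrm{poly}(\ell)$, which is within the claimed bound. This proves (a).

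### The reduction

We store groups of variables as positions in a linear order, an idea used for slightly superexponential lower bounds in [13, 14].

Let $\Phi$ be built by conjunction and disjunction from literals in $\nu$ variables, with $\nu$ large. Put $b=\lfloor\log_2(\nu/\log_2^2\nu)\rfloor$. Split the variables into $k=\lceil\nu/b\rceil$ groups of size $b$, padding the last group. Identify the assignments to a group with $0,\ldots,2^b-1$.

The schema has states $r_0,\ldots,r_{2^b-1}$ and $x_1,\ldots,x_k$, and one state without edges that serves as the trivial promise. Thus $n\log_2n=(1+o(1))\nu$. For each group $j$ and assignment $a$ there is a letter $(j,a)$ with:

- plain loops at all the states $r_i$ and $x_i$;
- plain edges $x_j\to r_a$ and $r_a\to x_j$;
- marked edges $r_i\to r_{i'}$ for all $i>i'$.

**Claim.** A word has no bad path from $r_{2^b-1}$ exactly when, for each $j$, at most one letter $(j,a)$ occurs infinitely often.

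Suppose $(j,a)$ and $(j,a')$ both occur infinitely often, with $a>a'$. A path can move to $r_a$ and repeat $r_a\to r_{a'}\to x_j\to r_a$, waiting on loops as needed. This path is bad.

Otherwise, from some time on, each group $j$ appears with at most one value $a_j$. Give $r_i$ the rank $i$ and $x_j$ the rank $a_j$, chosen arbitrarily if $j$ no longer appears. From then on no edge increases the rank, and marked edges decrease it. So no path is bad, which proves the claim.

Next build an acyclic graph on the occurrences of literals in $\Phi$, with designated *first* and *last* vertices.

- A literal is one vertex, both first and last.
- A disjunction is a disjoint union.
- A conjunction joins all last vertices of its left part to all first vertices of its right part. It keeps the first vertices of the left part and the last vertices of the right part.

An assignment satisfies $\Phi$ exactly when it satisfies all literals on some path from a first to a last vertex. Now add an edge from every last vertex to every first vertex.

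The process has a state $(o,a)$ for each occurrence $o$ and each assignment $a$ to its group $j$ that makes $o$ true. This state has label $(j,a)$. Along each edge $o\to o'$, the controller may move to any state $(o',a')$, with reward $0$ and the trivial promise. From a separate initial state it may move to any $(o,a)$ with $o$ first, in one of two ways: with reward $0$ and the trivial promise, or with reward $1$ and the promise $r_{2^b-1}$.

The process is deterministic, has size polynomial in $|\Phi|$, and always has a valid strategy. A satisfying assignment lets the controller keep the nontrivial promise by repeating one path. Conversely, by the claim, a run that keeps it is eventually consistent with one assignment. The run continues to traverse complete first-to-last paths, so that assignment satisfies $\Phi$.

Hence the value is $1$ if $\Phi$ is satisfiable and $0$ otherwise. A valid $\frac12$-optimal strategy makes the nontrivial promise with positive probability exactly in the first case. Since $n^{(1-\eta)n}=2^{(1-\eta+o(1))\nu}$, this proves (b). ∎
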